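\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\EXP}{\textsc{Exptime}\xspace}
\newcommand{\TWOEXP}{\textsc{2Exptime}\xspace}
\newcommand{\THREEEXP}{\textsc{3Exptime}\xspace}
\newcommand{\chase}{\mathit{chase}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Tower}{\mathit{Tower}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\val}{\mathit{val}}
\newcommand{\car}{\mathit{car}}
\newcommand{\same}{\mathit{same}}
\newcommand{\blk}{\mathit{blk}}
\newcommand{\Tgen}{T_{\mathit{gen}}}
\newcommand{\Trul}{T_{\mathit{rul}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Au}{\mathcal{A}}
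\newcommand{\Rul}{\mathcal{R}}
\newcommand{\p}[1]{\mathsf{#1}}

\title{The complexity of conservative extensions\\ for frontier-one existential rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether one set of frontier-one existential rules is a
conservative extension of another, with respect to conjunctive queries or to homomorphisms.
Jung, Lutz, and Marcinkowski placed both versions between \TWOEXP and \THREEEXP and left their
exact complexity open. We prove that both are \THREEEXP-complete, and so one exponential harder
than query answering for the same rules. The lower bound already holds when the set being
extended is empty, all relations have arity at most two, and databases and queries use one
fixed schema with three symbols. It persists if only Boolean path queries, or only path queries
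with one answer variable, are considered. We also show that the smallest database witnessing
non-conservativity can have triply exponential size.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Ontology-mediated querying} evaluates a query over a database together with background
knowledge, so that the answers take into account facts that are implied but not stored. The
knowledge is commonly written in a description logic or as a set of \emph{existential rules},
also known as tuple-generating dependencies. Query answering under arbitrary existential rules
is undecidable, and several syntactic classes have been designed to restore decidability.
Among the main ones are the linear and the guarded rules~\cite{CGL12} and the
\emph{frontier-one} rules~\cite{BLMS11}, in which body and head share a single variable.
Frontier-one rules extend the description logic $\mathcal{ELI}$ by allowing bodies and heads
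of any shape. Answering conjunctive queries under them is \TWOEXP-complete~\cite{BMRT11}.

When an ontology is revised, or replaced by one of its modules, its users need to know whether
their queries can acquire new answers. This is formalized by the notion of \emph{conservative
extension}, whose algorithmic study in description logics began with~\cite{GLW06}. In the
version for conjunctive queries, one quantifies over all databases and all queries built from
given relation symbols. The resulting problem is \EXP-complete for $\mathcal{EL}$~\cite{LW10},
\TWOEXP-complete for $\mathcal{ELI}$ and for several more expressive Horn description
logics~\cite{JLMS20}, and undecidable for $\mathcal{ALC}$~\cite{BLRWZ19}.

\paragraph{Conservative extensions for existential rules.}
Jung, Lutz, and Marcinkowski~\cite{JLM22} carried this study over to existential rules. They
consider \emph{CQ-conservativity}, defined by answers to conjunctive queries, and
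\emph{hom-conservativity}, defined by homomorphisms between universal models. They also
consider \emph{triviality}, the special case in which the set being extended is empty. They
prove that conservativity is undecidable for linear rules and that even triviality is
undecidable for guarded rules. Of the three classes above, only frontier-one rules have a
decidable conservativity problem. For them, \cite{JLM22} gives \THREEEXP algorithms, derives
\TWOEXP-hardness from results on $\mathcal{ELI}$~\cite{GJS18,JLMS20}, and leaves the exact
complexity open.

\begin{table}[t]
\centering\small
\begin{tabular}{|l||c|c|}
\hline
Class of rules & Conservativity & Triviality\\
\hline\hline
linear \cite{JLM22} & undecidable & decidable\\
\hline
guarded \cite{JLM22} & undecidable & undecidable\\
\hline
frontier-one \cite{JLM22} & \TWOEXP-hard, in \THREEEXP & in \THREEEXP\\
\hline
frontier-one (Corollary~\ref{cor:complete}) & \THREEEXP-complete & \THREEEXP-complete\\
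\hline
\end{tabular}
\caption{Conservativity and triviality for existential rules. Each entry applies both to
conjunctive queries and to homomorphisms.}\label{tab:results}
\end{table}

\paragraph{Our contribution.}
We close this gap (see Table~\ref{tab:results}). Both conservativity problems are
\THREEEXP-complete for frontier-one rules, and so are both triviality problems. The upper
bounds are those of~\cite{JLM22}; what we prove is the lower bound. It needs only unary and
binary relations, a fixed schema for data and queries, and rules whose chase is finite on
every admissible database. A variant of the construction, with an infinite chase, gives
hardness when queries are required to be connected to an answer variable. Finally, we exhibit
rule sets for which every counterexample to conservativity consists of a database of at least
triply exponential size and a query of at least doubly exponential size.

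\paragraph{Related techniques.}
Our reduction resembles in outline the proof by Bozzelli, Murano, and Peron~\cite{BMP26} that
pushdown module checking against \textsf{ATL}$^*$ is \textsc{4Exptime}-hard. That proof has two
phases. In the first, an adversary produces a tree that only has the outward form of an
accepting computation of an alternating Turing machine. The second is triggered by acceptance
and unfolds an auxiliary structure containing nested counters. There, numbers are laid out as
\emph{check trees}, with one marked branch per bit, so that a short formula can compare them
bit by bit. In our setting the first phase is played by the database and the second by the
chase, which builds a chain of check trees. The work done in~\cite{BMP26} by the stack and by
strategic quantifiers has to be done by other means, since a homomorphism can express neither
negation nor disjunction. We therefore never compare the counters with the data. They stay
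outside the query schema and only measure out one path of doubly exponential length. We
encode computations so that this single path maps into the database exactly when there is an
error, of whatever kind.

Several ingredients are inherited. Comparing consecutive configurations by means of a
succinctly described yardstick goes back to Stockmeyer~\cite{Sto74}. Generating computations by
a recursive program and detecting errors by a query is the method of Chaudhuri and
Vardi~\cite{CV97}, and related reductions for description logics appear
in~\cite{BLRWZ19,GJS18}. Matching the leaves of two neighbouring binary trees by a cyclic query
is a technique of Lutz~\cite{Lut08}. The ability of frontier-one rules to update exponentially
many bits in this way underlies the lower bound of~\cite{BMRT11}.

\medskip
Section~\ref{sec:prelim} defines the problems and states the known upper bound.
Section~\ref{sec:hard} proves the lower bound. Section~\ref{sec:refine} treats queries with an
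answer variable and the size of counterexamples, and Section~\ref{sec:conc} lists some
remaining questions.

\section{Preliminaries}\label{sec:prelim}

Let $\Tower(k,0)=k$ and $\Tower(k,h+1)=2^{\Tower(k,h)}$. The letters of an infinite word $w$
are $w(0),w(1),\ldots$

A \emph{schema} $\Sigma$ is a finite set of relation symbols with positive arities. A
\emph{$\Sigma$-instance} $I$ is a set of atoms $X(c_1,\ldots,c_k)$ with $X\in\Sigma$, and
$\dom(I)$ is the set of elements occurring in it. A \emph{database} is a finite instance. The
\emph{$\Sigma$-reduct} of an instance consists of its atoms with symbols in $\Sigma$. A
\emph{$\Sigma$-homomorphism} from $I$ to $J$ is a map from $\dom(I)$ to $\dom(J)$ that sends
the atoms of the $\Sigma$-reduct of $I$ to atoms of $J$. It is a \emph{homomorphism} if it
does so for all atoms of $I$. We view binary atoms as directed edges. Walks may repeat
elements and edges.

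A \emph{conjunctive query} (CQ) $q(\bar x)$ is a conjunction of atoms over variables, in which
the variables other than the \emph{answer variables} $\bar x$ are existentially quantified. It
is \emph{Boolean} if $\bar x$ is empty. A \emph{match} of a conjunction of atoms in $I$ is a
homomorphism from its set of atoms to $I$. We write $q(I)$ for the set of images of $\bar x$
under the matches of $q$ in $I$. For a binary symbol $X$ and $k\geq1$, the expression
$X^k(x,y)$ abbreviates a chain of $k$ $X$-atoms from $x$ to $y$ through fresh variables.

\subsection{Frontier-one existential rules}

An \emph{existential rule} has the form
$\beta(\bar x,\bar y)\rightarrow\exists\bar z\,\eta(\bar x,\bar z)$, where the \emph{body}
$\beta$ and the \emph{head} $\eta$ are conjunctions of atoms over variables. The variables
$\bar x$ common to both form the \emph{frontier}. A rule is \emph{frontier-one} if its
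frontier consists of one variable. When $X^k(x,y)$ occurs in a head, its inner variables are
among the existential ones.

We use the Skolem version of the chase~\cite{Mar09}. Given a finite set $T$ of rules, replace
each existential variable $z$ of each rule $\rho$ by the term $f_{\rho,z}(\bar x)$. Then
$\chase_T(D)$ is the least instance that contains the database $D$ and is closed under the
resulting rules. Thus a frontier-one rule adds at most one copy of its head at each element.
The set $q_T(D)$ of \emph{certain answers} consists of the tuples in $q(\chase_T(D))$ whose
entries lie in $\dom(D)$. The other standard versions of the chase give instances that are
homomorphically equivalent to ours by maps fixing $\dom(D)$. Hence the choice of version does
not affect the next definition.

\subsection{Conservativity and triviality}

\begin{defi}[\cite{JLM22}]
Let $T_1,T_2$ be finite sets of rules, and let $\Sigma_D$ (the \emph{data schema}) and
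$\Sigma_Q$ (the \emph{query schema}) be schemas.
\begin{itemize}
\item $T_2$ is \emph{CQ-conservative} over $T_1$ if $q_{T_2}(D)\subseteq q_{T_1}(D)$ for all
$\Sigma_D$-databases $D$ and all CQs $q$ over $\Sigma_Q$.
\item $T_2$ is \emph{hom-conservative} over $T_1$ if for every $\Sigma_D$-database $D$ there
is a $\Sigma_Q$-homomorphism from $\chase_{T_2}(D)$ to $\chase_{T_1}(D)$ that is the identity
on $\dom(D)$.
\end{itemize}
A set of rules is \emph{CQ-trivial} (resp., \emph{hom-trivial}) if it is CQ-conservative
(resp., hom-conservative) over the empty set.
\end{defi}

In the associated decision problems, the input consists of the rules and the two schemas.
Composing a match with a homomorphism shows that hom-conservativity implies CQ-conservativity.
A \emph{counterexample} for $T$ is a pair of a $\Sigma_D$-database $D$ and a CQ $q$ over
$\Sigma_Q$ such that $q_T(D)\not\subseteq q(D)$.

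\begin{exa}
Let $\Sigma_D=\Sigma_Q=\{R\}$ and consider the rules
\[
R(x,x)\rightarrow P(x),\qquad R(x,y)\wedge P(y)\rightarrow P(x),\qquad
P(x)\rightarrow\exists y\,R^2(x,y).
\]
They attach a new path of length two to each element from which a loop can be reached. Such an
element already starts a walk of length two in the database, so the set is hom-trivial. If the
last head is changed to $\exists y\,R(y,x)$, then $D=\{R(a,b),R(b,b)\}$ and
$q(x)=\exists y\,R(y,x)$ form a counterexample, because $a$ becomes a certain answer.
\end{exa}

\begin{thm}[\cite{JLM22}]\label{thm:upper}
For frontier-one rules, CQ-conservativity and hom-conservativity are in \THREEEXP.
\end{thm}

\section{3EXPTIME-hardness of triviality for frontier-one rules}\label{sec:hard}

Throughout this section, $\Sigma=\{A,B,R\}$, where $A$ and $B$ are unary and $R$ is binary.
Our main result is the following.

\begin{thm}\label{thm:main}
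CQ-triviality and hom-triviality of frontier-one rules are \THREEEXP-hard. This holds even if
$\Sigma_D=\Sigma_Q=\Sigma$, all symbols have arity at most two, and the chase of every
$\Sigma$-database is finite.
\end{thm}

Triviality is a special case of conservativity, so Theorems~\ref{thm:upper}
and~\ref{thm:main} give the exact complexity of all four problems.

\begin{cor}\label{cor:complete}
For frontier-one rules, CQ-conservativity, hom-conservativity, CQ-triviality, and
hom-triviality are \THREEEXP-complete.
\end{cor}

We reduce from acceptance by alternating Turing machines (ATMs) working in doubly exponential
space. These machines accept exactly the languages in \THREEEXP~\cite{CKS81}. Fix such a
machine $\M$, with tape alphabet $\Xi$, blank symbol $\#$, and state set $Q$. Each state is
existential or universal, and some states are accepting. We assume that the initial state
$q_0$ is not accepting and that each pair in $Q\times\Xi$ has two moves, possibly equal, named
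$l$ and $r$. A \emph{configuration} is a word, of any length, in $\Xi^*(Q\times\Xi)\Xi^*$.

Fix a nonempty input $\alpha=\alpha_1\cdots\alpha_{|\alpha|}$. Choose $n\geq|\alpha|$,
polynomial in $|\alpha|$, such that on input $\alpha$ the head never leaves the first
\[
N:=2^{2^n}-1
\]
tape cells. Then $\M$ accepts $\alpha$ iff there is an \emph{accepting computation tree}. This
is a finite tree of configurations of length $N$ whose root is the initial configuration and
whose leaves are exactly its accepting nodes. An internal existential node has one of its two
successors as its only child, and an internal universal node has both as children.

The \emph{window} of cell $i$ in a configuration $u_1\cdots u_k$ is $(u_{i-1},u_i,u_{i+1})$,
where $u_0$ and $u_{k+1}$ are a border symbol $\diamond$. Let $\Lambda$ be the set of windows.
For $d\in\{l,r\}$ there is a function $\nxt_d:\Lambda\rightarrow\Xi\cup(Q\times\Xi)$ that
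gives the content of a cell after move $d$ from its window before the move.

Theorem~\ref{thm:main} follows from the next statement, because hom-triviality implies
CQ-triviality and \THREEEXP is closed under complement.

\begin{thm}\label{thm:reduction}
In time polynomial in $|\alpha|$, one can construct a set $T$ of frontier-one rules over
symbols of arity at most two such that, for $\Sigma_D=\Sigma_Q=\Sigma$:
\begin{enumerate}
\item $\chase_T(D)$ is finite for every $\Sigma$-database $D$;
\item if $\M$ accepts $\alpha$, then $T$ has a counterexample whose query is a Boolean path;
\item if $\M$ does not accept $\alpha$, then $T$ is hom-trivial.
\end{enumerate}
\end{thm}

We first encode candidate computations as databases. We then construct the rules $\Tgen$ that
recognize candidates and the rules $\Trul$ that measure out a long path. Finally we connect
the two sets of rules.

\subsection{Encoding of computation trees}

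A \emph{candidate} is a finite tree whose nodes are labelled by pairs $(C,d)$ of a
configuration $C$ and a move $d\in\{l,r\}$, such that:
\begin{itemize}
\item the root has move $l$ and a configuration in
$(q_0,\alpha_1)\alpha_2\cdots\alpha_{|\alpha|}\#^*$;
\item a node is a leaf iff its configuration is accepting;
\item an internal existential node has one child, and an internal universal node has two
children, one with move $l$ and one with move $r$.
\end{itemize}
No condition relates the lengths or the contents of different configurations.

Let $\Gamma=(\Lambda\times\{l,r\}\times\{0,1,2\}\times\{0,1\})\cup\{\bot\}$. Consider a node of
a candidate with depth $j$ and label $(C,d)$. Its \emph{row} is the word over $\Gamma$ of length
$|C|$ whose $i$th letter is $(\lambda_i,d,\min(j,2),f)$, where $\lambda_i$ is the window of
cell $i$, and $f=1$ iff the node is a leaf. We call the last two components the \emph{depth
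tag} and the \emph{leaf tag}.

The \emph{code} of a candidate is the $\Gamma$-labelled tree obtained as follows. Each node is
replaced by a chain spelling its row. The last node of this chain becomes the parent of the
first nodes of the chains of the children. If there are no children, it gets a single child
labelled $\bot$. A \emph{branch word} of a code is the sequence of labels from the root to a
leaf, followed by $\bot^\omega$.

A pair $(a,b)\in\Gamma\times\Gamma$ is \emph{compatible} if one of the following holds:
\begin{itemize}
\item $b=\bot$, and either $a=\bot$ or $a$ has leaf tag $1$;
\item $a=((u^-,u,u^+),d,j,0)$ and $b=((v^-,v,v^+),d',j',f')$, where
\[
v=\nxt_{d'}(u^-,u,u^+),\quad j'=\min(j+1,2),\quad
u^-=\diamond\Leftrightarrow v^-=\diamond,\quad u^+=\diamond\Leftrightarrow v^+=\diamond.
\]
\end{itemize}
A code is \emph{correct} if $(w(i),w(i+N))$ is compatible for every branch word $w$ and every
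$i\geq0$.

\begin{lem}\label{lem:code}
$\M$ accepts $\alpha$ iff there is a correct code. Moreover, every correct code is the code of
an accepting computation tree.
\end{lem}
\begin{proof}
Take an accepting computation tree, and label each non-root node by the move that produced it
and the root by $l$. In the resulting code all rows have length $N$. A letter in the row of an
internal node is followed at distance $N$ by the letter for the same cell in the next row.
Every other letter is followed at distance $N$ by $\bot$. So the code is correct.

Conversely, consider a candidate with a correct code. Let $(C_0,d_0),\ldots,(C_m,d_m)$ be one
of its branches, with branch word $w$. Since $q_0$ is not accepting, $m\geq1$. The letter
$w(0)$ has a left border, depth tag $0$, and leaf tag $0$. By compatibility, $w(N)$ has a left
border and depth tag $1$, so it is the first letter of the row of $C_1$. Hence $|C_0|=N$, and
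$C_0$ is the initial configuration.

Suppose that $k<m$ and that $C_0,\ldots,C_k$ have length $N$ and form a computation. The row of
$C_k$ occupies the positions $kN,\ldots,(k+1)N-1$ and has leaf tag $0$. By compatibility, none
of the next $N$ letters is $\bot$, and the last of them is the only one with a right border.
These letters therefore form the row of $C_{k+1}$. By compatibility again, $C_{k+1}$ results
from $C_k$ by move $d_{k+1}$. By induction along each branch, the candidate is an accepting
computation tree.
\end{proof}

\paragraph{From trees to databases.}
Identify $\Gamma$ with $\{0,\ldots,|\Gamma|-1\}$ and put
\[
K:=2|\Gamma|,\qquad L:=KN.
\]
The factor $2$ is needed only in Section~\ref{sec:rooted}. Let $t$ be a finite
$\Gamma$-labelled tree in which each node has at most two children. The $\Sigma$-database $D_t$
has, for each node $v$ of $t$, a \emph{block} of $K$ elements $(v,0),\ldots,(v,K-1)$. If $v$
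has label $b$, then $D_t$ contains the atoms
\begin{itemize}
\item $R((v,i),(v,i+1))$ for $0\leq i<K-1$;
\item $A((v,2b))$, and $B((v,2a))$ for each $a\in\Gamma$ such that $(a,b)$ is not compatible;
\item $R((v,K-1),(v',0))$ for each child $v'$ of $v$, or $R((v,K-1),(v,0))$ if $v$ is a leaf.
\end{itemize}
Thus the block of a leaf is a cycle. We write $\rt_t$ for the first element of the block of the
root. Errors are detected by the Boolean query
\[
\pi:=\exists x\,y\,\bigl(A(x)\wedge R^L(x,y)\wedge B(y)\bigr).
\]
This query has doubly exponential size, and the reduction never writes it down.

\begin{lem}\label{lem:path}
A code $t$ is correct iff $\pi$ has no match in $D_t$.
\end{lem}
\begin{proof}
Write $v\leadsto v'$ if $v'$ is reached from $v$ in $N$ steps, each of which moves to a child
or stays at a leaf. The pairs of labels of nodes $v\leadsto v'$ are exactly the pairs
$(w(i),w(i+N))$ arising from branch words. Since $L=KN$, the $R$-walks of length $L$ from
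$(v,i)$ end exactly at the elements $(v',i)$ with $v\leadsto v'$. Let such nodes $v$ and $v'$
have labels $a$ and $b$. The only $A$-element in the block of $v$ is $(v,2a)$, and $B$ holds at
$(v',2a)$ iff $(a,b)$ is not compatible.
\end{proof}

\subsection{Construction of the rules that recognize candidates}

We use top-down tree automata with transitions $(s,b,s_1\cdots s_k)$, where $s,s_1,\ldots,s_k$
are states, $b\in\Gamma$, and $k\leq2$. A tree is \emph{accepted from $s$} if, for some such
transition, its root has label $b$ and has $k$ children whose subtrees are accepted from
$s_1,\ldots,s_k$, respectively.

One can construct in polynomial time an automaton $\Au$ that accepts, from its initial state
$s_{\mathit{in}}$, exactly the codes. While reading a row, $\Au$ stores the move and the tags of
the row, the previous window, the state of $\M$ seen so far (if any), and the number of
letters read, counted only up to $|\alpha|$. With this information it checks that consecutive
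windows overlap, that borders occur exactly at the two ends, that exactly one cell holds a
state, and that the first row spells an initial configuration. At the end of a row, it checks
that the leaf tag is $1$ iff the stored state is accepting. It then starts the one or two rows,
or the leaf $\bot$, required by the definition of a code.

For $b\in\Gamma$, let $\blk_b(x_0,\ldots,x_{K-1})$ be the conjunction of the atoms in the first
two items of the definition of $D_t$, with $x_i$ in place of $(v,i)$. The set $\Tgen$ uses a
new unary symbol $P_s$ for each state $s$ of $\Au$. It has one rule for each transition
$(s,b,s_1\cdots s_k)$:
\begin{align*}
\blk_b(x_0,\ldots,x_{K-1})\wedge R(x_{K-1},x_0)&\rightarrow P_s(x_0)&&\text{if }k=0,\\
\blk_b(x_0,\ldots,x_{K-1})\wedge\bigwedge_{j=1}^{k}\bigl(R(x_{K-1},y_j)\wedge P_{s_j}(y_j)\bigr)
&\rightarrow P_s(x_0)&&\text{if }k>0.
\end{align*}
Each of these rules has frontier $x_0$.

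\begin{lem}\label{lem:gen}
Let $D$ be a $\Sigma$-database. Then $P_s(c)\in\chase_{\Tgen}(D)$ iff there are a tree $t$
accepted from $s$ and a homomorphism from $D_t$ to $D$ that sends $\rt_t$ to $c$.
\end{lem}
\begin{proof}
Let $t$ have root label $b$ and immediate subtrees $t_1,\ldots,t_k$. If $k=0$, then $D_t$ is a
copy of the body of a rule of the first kind. If $k>0$, then $D_t$ is the disjoint union of a
copy of $\blk_b$ and of $D_{t_1},\ldots,D_{t_k}$, together with $R$-edges from the end of the
block to the elements $\rt_{t_j}$. A homomorphism from $D_t$ to $D$ then amounts to a match of
$\blk_b\wedge\bigwedge_jR(x_{K-1},y_j)$ and, for each $j$, a homomorphism from $D_{t_j}$ to $D$
that sends $\rt_{t_j}$ to the image of $y_j$. The implication from left to right now follows by
induction on the derivation of $P_s(c)$, and the converse by induction on $t$.
\end{proof}

\subsection{Construction of the rules that build the ruler}

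We now define a set $\Trul$ which, from an element marked $\p{Seed}$, creates an $R$-path of
length exactly $L$ and marks its last element $\p{End}$. All symbols of $\Trul$ other than $R$
are new, and $R$ occurs in no body.

Every $K$th element of the path is the root of a \emph{check tree}, a complete binary tree of
depth $n$. The leaves of the $j$th check tree hold the $2^n$ bits of the number $j$. Below, $b$
and $c$ range over $\{0,1\}$, $i$ ranges over $\{1,\ldots,n\}$, and $x\sim y$ abbreviates
$E(x,y)\wedge E(y,x)$.

\paragraph{Check trees.}
The first rules create a check tree and record the address of each node. They also give each
leaf two \emph{markers} for each address bit. One marker is the leaf itself and the other is a
new neighbour.
\begin{align}
\p{Seed}(x)&\rightarrow\p{Lev}_0(x)\wedge\p{Zero}(x)\label{r:seed}\\
\p{Lev}_{i-1}(x)&\rightarrow\exists y\,\bigl(\p{Ch}(x,y)\wedge\p{Ch}_b(x,y)\wedge x\sim y\wedge
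\p{Lev}_i(y)\wedge\p{Ad}_i^b(y)\bigr)\label{r:child}\\
X(x)\wedge\p{Ch}(x,y)&\rightarrow X(y)\qquad\text{for }X\in\{\p{Zero},\p{Ad}_i^b\}\label{r:down}\\
\p{Lev}_n(x)\wedge\p{Ad}_i^b(x)&\rightarrow\exists z\,\bigl(x\sim z\wedge\p{Mk}_i^b(x,x)\wedge
\p{Mk}_i^{1-b}(x,z)\bigr)\label{r:mark}
\end{align}

\paragraph{Values and carries.}
The value of an internal node is the product of the bits below it. The carry of a node is the
product of the bits to its left.
\begin{align}
\p{Zero}(x)&\rightarrow\p{Val}_0(x)\label{r:zero}\\
\p{Ch}_0(x,y)\wedge\p{Val}_b(y)\wedge\p{Ch}_1(x,z)\wedge\p{Val}_c(z)&\rightarrow
\p{Val}_{b\cdot c}(x)\label{r:val}\\
\p{Lev}_0(x)&\rightarrow\p{Car}_1(x)\label{r:car1}\\
\p{Car}_c(x)\wedge\p{Ch}_0(x,y)&\rightarrow\p{Car}_c(y)\label{r:car2}\\
\p{Car}_c(x)\wedge\p{Ch}_0(x,y)\wedge\p{Val}_b(y)\wedge\p{Ch}_1(x,z)&\rightarrow
\p{Car}_{b\cdot c}(z)\label{r:car3}
\end{align}

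\paragraph{Incrementing.}
Leaves with equal addresses in consecutive check trees are related by the conjunction
\begin{align*}
\same(x,y):={}&\p{Ch}^n(x',x)\wedge\p{Next}(x',y')\wedge\p{Ch}^n(y',y)\\
&\wedge\bigwedge_{i=1}^n\bigl(\p{Mk}_i^0(x,u_i)\wedge E^{2n+2}(u_i,v_i)\wedge
\p{Mk}_i^1(y,v_i)\bigr).
\end{align*}
The last rules extend the path while some bit is $0$, compute the next number, and mark the
end. Here $\oplus$ is addition modulo $2$.
\begin{align}
\p{Lev}_0(x)\wedge\p{Val}_0(x)&\rightarrow\exists y\,\bigl(R^K(x,y)\wedge\p{Next}(x,y)\wedge
x\sim y\wedge\p{Lev}_0(y)\bigr)\label{r:next}\\
\same(x,y)\wedge\p{Val}_b(x)\wedge\p{Car}_c(x)&\rightarrow\p{Val}_{b\oplus c}(y)\label{r:inc}\\
\p{Lev}_0(x)\wedge\p{Val}_1(x)&\rightarrow\p{End}(x)\label{r:end}
\end{align}

Rules \eqref{r:seed}--\eqref{r:end} form $\Trul$. They are frontier-one, their bodies are
connected, and their total size is polynomial in $n$. We call $\chase_{\Trul}(\{\p{Seed}(e)\})$
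the \emph{ruler} with seed $e$.

\begin{lem}\label{lem:ruler}
The ruler with seed $e$ is finite. Its $R$-atoms form a simple path of length $L$ that starts
at $e$, and the last element of this path is the only one that satisfies $\p{End}$.
\end{lem}
\begin{proof}
For $0\leq j\leq N$ and $w\in\{0,1\}^n$, let $\bit(j,w)$ be the bit of weight $2^{[w]}$ in $j$,
where $[w]$ is the number written $w$ in binary, most significant digit first. For a binary
word $w$ of length at most $n$, let $\val(j,w)$ be the product of the $\bit(j,w')$ such that
$w'\in\{0,1\}^n$ extends $w$. Let $\car(j,w)$ be the product of the $\bit(j,w')$ such that
$w'\in\{0,1\}^n$ is lexicographically smaller than $w0^{n-|w|}$. Then $\car(j,\varepsilon)=1$,
and for $|w|<n$,
\begin{equation}
\begin{gathered}
\val(j,w)=\val(j,w0)\cdot\val(j,w1),\\
\car(j,w0)=\car(j,w),\qquad\car(j,w1)=\car(j,w)\cdot\val(j,w0).
\end{gathered}\label{e:tree}
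\end{equation}
Moreover, $\val(j,\varepsilon)=1$ iff $j=N$. For $j<N$ and $|w|=n$, binary incrementation gives
\begin{equation}
\val(j+1,w)=\val(j,w)\oplus\car(j,w).\label{e:inc}
\end{equation}

We describe an instance $\Rul$ and then prove that it is the ruler. It has an element $(j,w)$
for each $0\leq j\leq N$ and each binary word $w=w_1\cdots w_{|w|}$ of length at most $n$, with
$(0,\varepsilon)=e$. Its remaining elements and its atoms are as follows.
\begin{itemize}
\item The element $(j,w)$ satisfies $\p{Lev}_{|w|}$, $\p{Val}_{\val(j,w)}$,
$\p{Car}_{\car(j,w)}$, and $\p{Ad}_i^{w_i}$ for $1\leq i\leq|w|$. It satisfies $\p{Zero}$ if
$j=0$. In addition, $(0,\varepsilon)$ satisfies $\p{Seed}$ and $(N,\varepsilon)$ satisfies
$\p{End}$.
\item For $|w|<n$, the element $(j,w)$ is related to $(j,wb)$ by $\p{Ch}$, $\p{Ch}_b$, and
$\sim$.
\item For each leaf $x=(j,w)$, where $|w|=n$, and each $i$, there is a separate element $z$
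with $x\sim z$, $\p{Mk}_i^{w_i}(x,x)$, and $\p{Mk}_i^{1-w_i}(x,z)$.
\item For $j<N$, the element $(j,\varepsilon)$ is related to $(j+1,\varepsilon)$ by $\p{Next}$,
by $\sim$, and by an $R$-path of length $K$ with its own inner elements.
\end{itemize}
We identify each element other than $e$ with the Skolem term given to it by
rule~\eqref{r:child}, \eqref{r:mark}, or~\eqref{r:next}.

\medskip\noindent\emph{Claim.} There is a match of $\same(x,y)$ in $\Rul$ with prescribed
values for $x$ and $y$ iff these values are $(j,w)$ and $(j+1,w)$ for some $j<N$ and some
$w\in\{0,1\}^n$.

\medskip
The first three conjuncts of $\same$ say exactly that $x=(j,w)$ and $y=(j+1,w')$ with
$|w|=|w'|=n$. The symmetric relation $E$ forms an undirected tree, in which these two leaves
are at distance $2n+1$. The values of $u_i$ and $v_i$ are forced. The marker $u_i$ is $x$ if
$w_i=0$, and is a pendant neighbour of $x$ otherwise. The marker $v_i$ is $y$ if $w'_i=1$, and
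is a pendant neighbour of $y$ otherwise. So the distance from $u_i$ to $v_i$ is
\[
w_i+(2n+1)+(1-w'_i)=2n+2+w_i-w'_i.
\]
If $w_i=w'_i$, the shortest path is a walk of length $2n+2$. Otherwise the distance is odd, and
then every walk from $u_i$ to $v_i$ in the tree has odd length. This proves the claim.

The instance $\Rul$ is closed under $\Trul$. For rules \eqref{r:seed}--\eqref{r:zero} and
\eqref{r:car1} this is immediate. For \eqref{r:val}, \eqref{r:car2}, and \eqref{r:car3} it
follows from~\eqref{e:tree}. For \eqref{r:next} and \eqref{r:end} it holds because
$\val(j,\varepsilon)=1$ iff $j=N$. For \eqref{r:inc} it follows from the claim
and~\eqref{e:inc}. Hence the ruler is contained in $\Rul$.

For the reverse inclusion, we show by induction on $j$ that the chase derives all atoms of the
$j$th check tree, of its markers, and of its connection to the previous tree. The root is
supplied by \eqref{r:seed} if $j=0$. If $j>0$, the root and the connection are supplied by
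\eqref{r:next}, since $\val(j-1,\varepsilon)=0$. Rules \eqref{r:child}--\eqref{r:mark} then
create the tree and its markers. The values of the leaves come from \eqref{r:zero} if $j=0$ and
from \eqref{r:inc} if $j>0$. Indeed, the matches of $\same$ exhibited in the claim use only
atoms derived by this point. Rule \eqref{r:val} then gives the other values, rules
\eqref{r:car1}--\eqref{r:car3} give the carries, and for $j=N$ rule \eqref{r:end} gives
$\p{End}$.

So the ruler is $\Rul$, whose $R$-path has length $KN=L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

Let $T$ consist of $\Tgen$, $\Trul$, and the two rules
\begin{equation}
P_{s_{\mathit{in}}}(x)\rightarrow\exists y\,\bigl(\p{Link}(x,y)\wedge\p{Seed}(y)\wedge A(y)\bigr),
\qquad\p{End}(x)\rightarrow B(x),\label{r:glue}
\end{equation}
where $\p{Link}$ is a new symbol. For a $\Sigma$-database $D$, let $G(D)$ be the set of images
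of $\rt_t$ under homomorphisms from $D_t$ to $D$, where $t$ ranges over all codes.

\begin{lem}\label{lem:chase}
For every $\Sigma$-database $D$, the instance $\chase_T(D)$ is finite. Its $\Sigma$-reduct is
the disjoint union of $D$ and of one copy of the path $\pi$ for each element of $G(D)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gen}, $G(D)$ is the set of elements that satisfy $P_{s_{\mathit{in}}}$ in
$\chase_{\Tgen}(D)$. Extend this instance to an instance $J$ by adding, for each $c\in G(D)$, a
ruler on new elements, a $\p{Link}$-edge from $c$ to its seed, the label $A$ on its seed, and
the label $B$ on its end. With the new elements named by their Skolem terms, we have
$J\subseteq\chase_T(D)$. By Lemma~\ref{lem:ruler}, $J$ is finite and has the stated
$\Sigma$-reduct. It remains to check that $J$ is closed under $T$.

This is clear for the rules~\eqref{r:glue}. A body in $\Trul$ is connected and uses only
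symbols that occur inside rulers. Each of its matches therefore lies in one ruler, which is
closed under $\Trul$. A body in $\Tgen$ is connected by its $R$-atoms, so each of its matches
lies either in $\dom(D)$ or on the path of one ruler. The second case is impossible, because
the body contains an $R$-cycle or an atom $P_s(y)$, and a ruler contains neither. In the first
case, the head is already in $\chase_{\Tgen}(D)$.
\end{proof}

The set $T$ is computable in polynomial time, and Lemma~\ref{lem:chase} gives item~1 of
Theorem~\ref{thm:reduction}.

Suppose that $\M$ accepts $\alpha$. By Lemma~\ref{lem:code} there is a correct code $t$. Since
$\rt_t\in G(D_t)$, the query $\pi$ has a match in $\chase_T(D_t)$. By Lemma~\ref{lem:path} it
has none in $D_t$. So $(D_t,\pi)$ is a counterexample, which proves item~2.

Suppose that $\M$ does not accept $\alpha$, and let $D$ be any $\Sigma$-database. If $G(D)$ is
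empty, the identity is a $\Sigma$-homomorphism from $\chase_T(D)$ to $D$. Otherwise, $D_t$ maps
homomorphically to $D$ for some code $t$. This code is not correct, so $\pi$ has a match in
$D_t$, and hence in $D$. Send each copy of $\pi$ in the chase to this match, fix $\dom(D)$, and
send the remaining elements anywhere in $\dom(D)$. By Lemma~\ref{lem:chase}, this map is a
$\Sigma$-homomorphism from $\chase_T(D)$ to $D$. This proves item~3 and completes the proof of
Theorem~\ref{thm:reduction}.\qed

\section{Rooted queries and the size of counterexamples}\label{sec:refine}

\subsection{Hardness for rooted queries}\label{sec:rooted}

The query $\pi$ can find an error anywhere in the database because it is not tied to an answer
variable. A CQ is \emph{rooted} if each of its variables is connected to an answer variable.
Conservativity with respect to such queries has been studied separately for description
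logics~\cite{BLRWZ19}. We show that the lower bound survives this restriction. Let
$\Sigma'=\{R,S,U\}$, where all three symbols are binary.

\begin{thm}\label{thm:rooted}
In time polynomial in $|\alpha|$, one can construct a set $T'$ of frontier-one rules over
symbols of arity at most two such that, for $\Sigma_D=\Sigma_Q=\Sigma'$:
\begin{enumerate}
\item if $\M$ accepts $\alpha$, then $T'$ has a counterexample whose query is a directed path
starting at its only answer variable;
\item if $\M$ does not accept $\alpha$, then $T'$ is hom-trivial.
\end{enumerate}
In particular, CQ-triviality remains \THREEEXP-hard when only rooted CQs are considered.
\end{thm}

The chase will attach to the database an infinite path labelled $(R^LUS)^\omega$. A
homomorphic image of this path walks down the code and may decide once to test for an error.
The parity of its position records whether it has done so.

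Call an element $(v,i)$ of $D_t$ \emph{even} or \emph{odd} according to the parity of $i$.
Since $K$ is even, every $R$-edge changes parity. All $A$-elements and $B$-elements are even.
The database $D'_t$ consists of the $R$-atoms of $D_t$ and the following:
\begin{itemize}
\item $U(e,e')$ for each edge $R(e,e')$ of $D_t$ with $e$ odd;
\item $S(e,e')$ for each edge $R(e,e')$ of $D_t$ with $e$ even and not in the block of a leaf;
\item a loop $S(e,e)$ for each $A$-element $e$ of $D_t$;
\item for each $B$-element $e$ of $D_t$, a $U$-edge from $e$ to a new element, called a
\emph{sink}, which has an $R$-loop, an $S$-loop, and a $U$-loop.
\end{itemize}
The database $D''_t$ extends $D'_t$ by two elements $o,o'$ and the atoms $R(o,o')$, $R(o',o)$,
$R(o,\rt_t)$, and $U(o,\rt_t)$.

\begin{lem}\label{lem:walk}
A code $t$ is correct iff $D''_t$ has no walk from $o$ labelled $(R^LUS)^\omega$.
\end{lem}
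\begin{proof}
Write the label as $R^LU\,(SR^LU)^\omega$, and call the element reached after each $U$ a
\emph{stop}. Since $L$ is even, reading $R^L$ from $o$ leads either to $o$ or to the end of an
$R$-walk from $\rt_t$ of length $1,3,\ldots,$ or $L-1$. Hence the possible first stops are
exactly the ends of the $R$-walks from $\rt_t$ of length $0,2,\ldots,L$. All of them are even.

From an even element $e$, the word $SR^LU$ can be read in just two ways.
\begin{enumerate}
\item[(a)] The letter $S$ follows an $R$-edge. This is possible iff $e$ is not in the block of
a leaf. After $R^L$ the walk is at an odd element, so $U$ also follows an $R$-edge. The next
stop is the end of an arbitrary $R$-walk of length $L+2$ from $e$, and it is even.
\item[(b)] The letter $S$ follows a loop. This is possible iff $e$ is an $A$-element. After
$R^L$ the walk is at an even element $e'$. Then $U$ can be read iff $e'$ is a $B$-element, and
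it leads to a sink.
\end{enumerate}
Each step of type~(a) moves strictly down the finite tree $t$. An infinite walk must therefore
complete a step of type~(b), and this gives a match of $\pi$ in $D_t$.

Conversely, suppose that $\pi$ has a match in $D_t$ that starts at $e$. Since $(\bot,\bot)$ is
compatible, $e$ is not in the block of a leaf. Its distance from $\rt_t$ is even, so it equals
$k(L+2)+j$ for some $k\geq0$ and $j\in\{0,2,\ldots,L\}$. Choose the first stop at distance $j$
on the path from $\rt_t$ to $e$. Take $k$ steps of type~(a) along this path, then a step of
type~(b) along the match, and then stay in the sink forever.

Thus the infinite walk exists iff $\pi$ has a match in $D_t$, and Lemma~\ref{lem:path}
concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
The changes that turn $D_t$ into $D'_t$ affect each block and its outgoing edges separately.
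They depend only on the label of the node and on whether it is a leaf. Make the same changes
in the bodies of $\Tgen$, using a new variable for each sink, and call the result $\Tgen'$.
Lemma~\ref{lem:gen} holds for $\Tgen'$, $\Sigma'$, and $D'_t$, with the same proof. Let $T'$
consist of $\Tgen'$, $\Trul$, and the rules
\begin{align}
R(x,x')\wedge R(x',x)\wedge R(x,y)\wedge U(x,y)\wedge P_{s_{\mathit{in}}}(y)&\rightarrow
\p{Seed}(x),\label{r:anchor}\\
\p{End}(x)&\rightarrow\exists y\,z\,\bigl(U(x,y)\wedge S(y,z)\wedge\p{Seed}(z)\bigr).
\label{r:again}
\end{align}

For a $\Sigma'$-database $D$, let $G'(D)$ be the set of images of $o$ under homomorphisms from
$D''_t$ to $D$, where $t$ ranges over all codes. These are exactly the elements at which
rule~\eqref{r:anchor} applies in $\chase_{\Tgen'}(D)$. Let $J$ extend $\chase_{\Tgen'}(D)$ by
an infinite sequence of rulers for each $c\in G'(D)$. The first ruler has seed $c$, each ruler
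is joined to the next as in~\eqref{r:again}, and all elements other than $c$ are new. Then
$J\subseteq\chase_{T'}(D)$.

The rulers are pairwise disjoint, so $J$ is closed under $\Trul$ as in Lemma~\ref{lem:chase}.
It is also closed under~\eqref{r:again}. In the bodies of $\Tgen'$ and of~\eqref{r:anchor},
every variable has a directed path to a cycle or to a variable that carries a symbol $P_s$.
From a new element of $J$, no $\Sigma'$-walk leads to a $\Sigma'$-cycle or to an element that
satisfies some $P_s$. So all matches of these bodies lie in $\dom(D)$, where no $\Sigma'$-atom
was added, and their heads are in $J$. Hence $J=\chase_{T'}(D)$. Its $\Sigma'$-reduct consists
of $D$ and of one new simple path labelled $(R^LUS)^\omega$ from each $c\in G'(D)$.

If $\M$ does not accept $\alpha$, then no code is correct. By Lemma~\ref{lem:walk}, each
$c\in G'(D)$ starts a walk in $D$ labelled $(R^LUS)^\omega$. Mapping the new paths onto these
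walks shows that $T'$ is hom-trivial.

If $\M$ accepts $\alpha$, take $D=D''_t$ for a correct code $t$, so that $o\in G'(D)$. By
Lemma~\ref{lem:walk} and K\"onig's lemma, some finite prefix of $(R^LUS)^\omega$ labels no walk
from $o$ in $D$. Let $q(x)$ be the path query from $x$ that spells this prefix. Then
$o\in q_{T'}(D)\setminus q(D)$.
\end{proof}

\subsection{Size of counterexamples}

\begin{thm}\label{thm:size}
Let $\Sigma_D=\Sigma_Q=\{A,B,R\}$. For each $k\geq1$ there is a set $T_k$ of frontier-one
rules, of size polynomial in $k$, that is not CQ-trivial and has the following property. In
every counterexample $(D,q)$ for $T_k$, the database $D$ has at least $\Tower(k,3)$ elements
and the query $q$ has at least $\Tower(k,2)$ variables.
\end{thm}
\begin{proof}
Take a deterministic machine which, on an input of length $k$, marks off $\Tower(k,2)$ cells,
runs a binary counter on them through all its values, and accepts. View it as an ATM $\M$
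whose states are existential and whose two moves always coincide. Let $T_k$ be the set given by
Theorem~\ref{thm:reduction} for such an input. It is not CQ-trivial. The run $C_0,\ldots,C_m$
of $\M$ satisfies $m\geq\Tower(k,3)$, and its configurations are pairwise distinct.

Let $(D,q)$ be a counterexample. Then $G(D)\neq\emptyset$ and $\pi$ has no match in $D$, since
otherwise Lemma~\ref{lem:chase} would give a $\Sigma$-homomorphism from the chase to $D$ fixing
$\dom(D)$. So there is a homomorphism $h$ from $D_t$ to $D$ for some code $t$, and $t$ is
correct by Lemma~\ref{lem:path}. By Lemma~\ref{lem:code}, $t$ is a code of the run.

\emph{The database.} For $0\leq p<N$, let $v_{i,p}$ be the node at position $p$ in the row of
$C_i$, and put $e_i=(v_{i,0},0)$. Suppose that $h(e_i)=h(e_j)$ with $1\leq i<j\leq m$. Choose a
position $p$ at which $C_i$ and $C_j$ differ. Let $a$ and $b$ be the labels of $v_{i-1,p}$ and
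$v_{j,p}$. Both moves take $C_{i-1}$ to $C_i$, so $(a,b)$ is not compatible. Thus $A$ holds at
$(v_{i-1,p},2a)$ and $B$ holds at $(v_{j,p},2a)$. There is an $R$-walk of length $(N-p)K-2a$
from the first of these elements to $e_i$, and one of length $pK+2a$ from $e_j$ to the second.
Their images under $h$ join into a match of $\pi$ in $D$, which is a contradiction. Hence
$h(e_1),\ldots,h(e_m)$ are distinct.

\emph{The query.} Take a match of $q$ in the chase that gives a certain answer outside $q(D)$.
Each connected component of $q$ is sent either into $D$ or into one copy of $\pi$. In the
second case, it contains no answer variable. Suppose that $q$ has at most $L$ variables. Then
the image of such a component is a subpath of $\pi$ that omits the $A$-end or the $B$-end. The
block of the leaf of $t$ is an $R$-cycle with an $A$-element and a $B$-element, so this subpath
maps into it, and hence into $D$. Redirecting these components gives the same answer in $D$,
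which is a contradiction. So $q$ has more than $L\geq\Tower(k,2)$ variables.
\end{proof}

\section{Conclusion}\label{sec:conc}

Frontier-one rules stand apart from linear and guarded rules in having a decidable
conservativity problem. We have determined its complexity. For both conjunctive queries and
homomorphisms, the problem is \THREEEXP-complete, so the algorithms of~\cite{JLM22} are optimal
in terms of complexity classes. The full complexity is already present in the question whether
a set of rules has any effect on the answers to path queries over a fixed schema.

In our reduction, rule~\eqref{r:inc} is the only one whose body grows with the input. It would
be useful to know which restrictions on rule bodies bring the problem down to \TWOEXP, the
complexity for $\mathcal{ELI}$. The reduction also relies on keeping the symbols of the ruler
out of the database. We have not addressed the case in which the data schema contains all the
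symbols of the rules.

\end{document}
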